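\documentclass[amsmath,amssymb,aps,pra,preprint]{revtex4-1}

\begin{document}

\title{Maximal channeling of emission from an atom into a nanofiber cavity with arbitrary passive mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the largest fraction of the spontaneous emission of a two-level atom that can be channeled into a nanofiber by mirrors a distance $L$ apart. The mirrors may have any passive frequency response, and we retain retardation and all longitudinal modes. We show that for every $L$ exactly one response is optimal, we identify it by a necessary and sufficient condition, and we show that it is never frequency independent. We obtain the maximal efficiency in closed form, with proven error bounds, for short and for long cavities. In a short cavity the least possible loss is 16\% below that of the best frequency-independent mirror. In a long cavity the optimal mirror doubles the gain over the bare fiber. For a fiber radius of 200 nm, an efficiency of 94\% is attainable up to $L\cong1.1$ cm and with no passive mirror beyond that length. At $L=10$ cm the maximum lies between 83.4\% and 83.7\%.
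\end{abstract}

\maketitle

\section{Introduction}

Collecting the photon emitted by a single atom into a fiber is a basic task of quantum optics. A bare nanofiber captures up to 28\% of the emission \cite{bare}. Le Kien and Hakuta showed that two fiber-Bragg-grating (FBG) mirrors with a finesse of about 30 raise this fraction to 94\% in the overdamped-cavity regime \cite{LKH}. They also showed that the same mirrors give vacuum Rabi oscillations in cavities 10 cm to 1 m long. Nanofiber cavities have since been realized in several forms \cite{Yalla,Schell,Kato,Ozawa}.

The efficiency formula of Ref.~\cite{LKH} does not contain the cavity length and tends to unity with the mirror reflectivity. Outside the overdamped regime, however, the photon stays in the cavity long enough to be reabsorbed and lost. For one mode with coupling $g$ and field decay rate $\kappa$, and an atom with amplitude decay rate $a$, Cui and Raymer obtained the efficiency $\kappa g^2/[(\kappa+a)(g^2+\kappa a)]$ \cite{Cui}. Its maximum is $g^2/(g+a)^2$, at $\kappa=g$. Barrett, Doherty, and Kuhn showed that this value can be exceeded by coupling the mode to further states, for example by birefringence \cite{Barrett}. These works optimize particular devices. Bounds are also known for driven three-level atoms, which can avoid populating the excited state \cite{Goto,Hughes}. Retarded emission near given mirrors has been studied extensively \cite{Cook,Dorner,Lechner,Duda}. To our knowledge, the best efficiency that any mirror can provide to an excited two-level atom has not been determined.

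In this paper we solve that problem for the model of Ref.~\cite{LKH}. Let $\gamma_{\rm gyd}$ and $\gamma_{\rm rad}$ be the cavity-free rates of emission into guided and radiation modes, $\gamma$ their sum, and $\tau=L/v_g$ the cavity crossing time. We characterize the optimal mirror for every $\tau$. We then show that the maximal efficiency obeys
\begin{eqnarray}
1-\eta_{\max}&\simeq&\frac{3\pi}{5\sqrt5}\,\gamma_{\rm rad}\sqrt{\frac{\tau}{\gamma_{\rm gyd}}}\qquad(\tau\to0),\label{short}\\
\eta_{\max}-\frac{\gamma_{\rm gyd}}{\gamma}&\simeq&\frac{\gamma_{\rm rad}}{\gamma}\,e^{-\gamma\tau}\qquad(\tau\to\infty).\label{long}
\end{eqnarray}
For the best frequency-independent mirror, the number $3\pi/(5\sqrt5)\cong0.843$ in Eq.~(\ref{short}) is replaced by 1, and the right side of Eq.~(\ref{long}) is halved. Both limits follow from explicit two-sided bounds at finite $\tau$.

Several of our tools come from other fields. Logarithmic sum rules for passive networks are due to Bode and Fano \cite{Fano}, and passive matching limits have recently been applied to quantum memories \cite{Churilov}. Convex formulations of matching problems are known in circuit theory \cite{Bose}. The number $3\pi/(5\sqrt5)$ and the associated parabolic spectrum occur in the time--energy uncertainty relation of Gislason, Sabelli, and Wood \cite{GSW}. That relation corresponds to the case $a/g\to0$ of our single-mode problem.

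Section~\ref{sec:model} specifies the model, and Sec.~\ref{sec:basic} reduces the choice of mirror to a convex problem. Section~\ref{sec:flat} treats frequency-independent mirrors exactly. Section~\ref{sec:opt} characterizes the optimal mirror. Section~\ref{sec:single} gives the closed-form solution and its error bounds, and Sec.~\ref{sec:sum} summarizes. The longer proofs are in the appendices.

\section{MODEL}
\label{sec:model}

A two-level atom lies near a nanofiber at $z=0$. It is excited at $t=0$, with the field in the vacuum state. The fiber is bare for $|z|<L/2$. As in Ref.~\cite{LKH}, we use the rotating-wave approximation, neglect the dispersion of the bare fiber, and assume that the mirrors do not affect the radiation modes. We write
\begin{equation}
a=\gamma_{\rm rad}/2>0,\qquad b=\gamma_{\rm gyd}/2>0,\qquad\Gamma=a+b=\gamma/2 .
\end{equation}

The atom couples to one linear combination of the guided modes. Let $A_{\rm in}$ and $A_{\rm out}$ be the amplitudes of this combination arriving at and leaving the atom, and let $C$ be the upper-state amplitude, with $C(0)=1$. Then
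\begin{equation}
\dot C=-\Gamma C-\sqrt{2b}\,A_{\rm in},\qquad A_{\rm out}=A_{\rm in}+\sqrt{2b}\,C,\qquad\hat A_{\rm in}=e^{-s\tau}r(s)\hat A_{\rm out}.\label{model}
\end{equation}
A hat denotes the Laplace transform. Real detunings $\nu$ correspond to the axis $s=i\nu$.

For two identical gratings, $r$ is the reflection coefficient multiplied by a constant propagation phase. A constant $r$ gives the delay-differential equation of Ref.~\cite{LKH} for $z=0$. We call such a mirror \emph{flat}.

We require only causality and passivity: $r$ is analytic for ${\rm Re}\,s>0$, with $|r|\le1$. Such functions are called Schur functions. Every linear, passive, time-independent structure in $|z|\ge L/2$ leads to an $r$ of this kind. This includes chirped, multiple, unequal, birefringent, and absorbing gratings.

The channeling efficiency is the probability that the photon is not lost to radiation modes,
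\begin{equation}
\eta=1-\varepsilon,\qquad\varepsilon=2a\int_0^\infty|C|^2dt .\label{eta}
\end{equation}
We denote its supremum over all $r$ by $\eta_{\max}$.

We use standard facts about the Hardy spaces $H^p$ of the right half plane \cite{Hardy}. Limits $s\to\infty$ are nontangential. Integrals without limits run over the real line.

\section{BASIC EQUATIONS FOR THE CHANNELING EFFICIENCY}
\label{sec:basic}

With $\rho=e^{-s\tau}r$, Eqs.~(\ref{model}) give
\begin{equation}
\hat C=\frac1{F+a},\qquad F=s+b\,\frac{1+\rho}{1-\rho}.
\end{equation}
Since ${\rm Re}\,F\ge{\rm Re}\,s$, the function
\begin{equation}
S=1-2a\hat C=\frac{F-a}{F+a}
\end{equation}
is a Schur function. Without mirrors it equals $S_0=(s+b-a)/(s+\Gamma)$. In general,
\begin{equation}
S-S_0=\frac{4ab\,\rho\,\hat C}{(1-\rho)(s+\Gamma)}=O(e^{-s\tau}/s^2)\qquad(s\to\infty).\label{diff}
\end{equation}

The function $\hat C$ is bounded, has positive real part, and satisfies $s\hat C\to1$. By the Herglotz representation,
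$C(t)=\pi^{-1}\int{\rm Re}\,\hat C(i\nu)\,e^{i\nu t}d\nu$.
In particular $C$ is continuous. On the axis we have $1-|S|^2=4a\,{\rm Re}\,\hat C-4a^2|\hat C|^2$, so Plancherel's theorem yields
\begin{equation}
\eta=\frac1{4\pi a}\int T\,d\nu,\qquad T=1-|S|^2=\frac{4ab\,(1-|r|^2)}{|s+\Gamma-(s+a-b)\rho|^2}.\label{T}
\end{equation}
The integrand $T/4\pi a$ equals $(1-|r|^2)|\hat A_{\rm out}|^2/2\pi$. For lossless mirrors it is therefore the spectrum of the photon that leaves the cavity, and $\eta$ is the output probability. For absorbing mirrors, $\eta$ is an upper bound on that probability.

We call an amplitude $C\in L^2(0,\infty)$, or its function $S$, \emph{admissible} if
\begin{equation}
C(t)=e^{-\Gamma t}\quad(0\le t\le\tau),\qquad|1-2a\hat C(i\nu)|\le1\quad\text{for almost all }\nu.\label{adm}
\end{equation}
Every mirror gives an admissible amplitude, because no light returns before $t=\tau$.

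Conversely, let $C$ be admissible. Then $S$ is a Schur function, so $F=1/\hat C-a$ has positive real part. Since $F/s\to1$, the Herglotz representation gives ${\rm Re}\,F\ge{\rm Re}\,s$. Hence
\begin{equation}
\rho=\frac{F-s-b}{F-s+b}\label{inv}
\end{equation}
is a Schur function. The first condition in Eq.~(\ref{adm}) gives $\rho=O(s^2e^{-s\tau})$ on the real axis. A Schur function with this decay contains the inner factor $e^{-s\tau}$. Thus $r=e^{s\tau}\rho$ is a passive mirror that produces $C$.

The admissible amplitudes form a nonempty closed convex subset of $L^2$, and $\varepsilon$ is proportional to the squared norm. \emph{There is therefore exactly one optimal amplitude $C_*$, and exactly one optimal response $r_*$.} Complex conjugation preserves admissibility, so $C_*$ is real.

Finite devices approach this optimum. Map the half plane onto a disk and take the Fej\'er means of $r_*$. They are rational Schur functions and converge to $r_*$ almost everywhere on the axis. By Darlington's theorem, each is the reflection coefficient of a finite lossless network \cite{Darlington}. Fatou's lemma applied to Eq.~(\ref{T}) shows that their efficiencies tend to $\eta_{\max}$.

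\section{FLAT MIRRORS AT ARBITRARY CAVITY LENGTH}
\label{sec:flat}

We first evaluate the benchmark. Integrals of the required type are known to have closed forms in control theory \cite{Walton}, and a short derivation is available here. Let $r$ be constant with $|r|=R<1$, and put
\begin{equation}
q(s)=r\,e^{-s\tau}\,\frac{s+a-b}{s+\Gamma},\qquad\Lambda^2=\Gamma^2+\frac{4abR^2}{1-R^2}.
\end{equation}
On the axis, $|s+\Gamma|^2(1-|q|^2)=(1-R^2)(\nu^2+\Lambda^2)$. Therefore
\[
T=\frac{4ab}{\nu^2+\Lambda^2}\,{\rm Re}\,\frac{1+q}{1-q}.
\]
Equation~(\ref{T}) is now a Poisson integral, and we find
\begin{equation}
\eta_{\rm flat}=\frac b\Lambda\,{\rm Re}\,\frac{1+q(\Lambda)}{1-q(\Lambda)}.\label{flat1}
\end{equation}

The best phase is $r=R$. Introduce $G=(1+R)/(1-R)$ and $m_\pm=b+aG^{\pm1}$. Then $\Lambda^2=m_+m_-$, and the ratio in Eq.~(\ref{flat1}) equals $\Lambda/m_-$ at $\tau=0$. The addition formula for the hyperbolic cotangent gives
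\begin{equation}
\eta_{\rm flat}=\frac{bG}{a+bG}\;\frac{2+m_-\tilde\tau}{2+m_+\tilde\tau},\qquad\tilde\tau=\frac2\Lambda\tanh\frac{\Lambda\tau}2 .\label{flat2}
\end{equation}
The first factor is the efficiency found in Ref.~\cite{LKH}. The second is the exact correction for retardation and reabsorption.

Let $\tau\to0$ at fixed rates. By Eq.~(\ref{flat2}), $\eta_{\rm flat}\to1$ requires $G\to\infty$ and $G\tilde\tau\to0$. Since $G/\Lambda\ge1/\Gamma$, it also requires $\Lambda\tau\to0$, so that $\tilde\tau/\tau\to1$. The loss is then asymptotic to $a/(bG)+aG\tau/2$, whose minimum is
\begin{equation}
\min\varepsilon_{\rm flat}\simeq\frac{2a}g=\gamma_{\rm rad}\sqrt{\frac\tau{\gamma_{\rm gyd}}},\qquad g\equiv\sqrt{\frac{2b}\tau}.\label{flatshort}
\end{equation}
The constant $g$ is half the vacuum Rabi frequency of Ref.~\cite{LKH}.

Now let $\tau\to\infty$ and put $\delta=e^{-\Gamma\tau}$. Since $0\le q(\Lambda)\le R\delta$, Eq.~(\ref{flat1}) can exceed $b/\Gamma$ only if $R=O(\delta)$. In that range,
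\[
\eta_{\rm flat}-\frac b\Gamma=\frac{2ab}{\Gamma^2}\Big(R\delta-\frac{bR^2}\Gamma\Big)+o(\delta^2).
\]
The maximum is at $R\simeq\Gamma\delta/2b$, and
\begin{equation}
\max\eta_{\rm flat}-\frac b\Gamma\simeq\frac a{2\Gamma}\,\delta^2.\label{flatlong}
\end{equation}

\section{OPTIMAL MIRROR FOR A CAVITY OF ANY LENGTH}
\label{sec:opt}

The following condition, proved in Appendix~\ref{app:A}, identifies the optimum for all $a$, $b$, and $\tau$.

\emph{An admissible $S$ is optimal if and only if there is an entire function $h$ of exponential type at most $\tau$, nonnegative on the axis, such that}
\begin{equation}
|S(i\nu)|^2=\min\{1,h(i\nu)\},\qquad\frac{e^{-s\tau}h(s)}{(1+s)^2S(s)}\in H^1 .\label{cond}
\end{equation}

It follows that
\begin{equation}
\eta_{\max}=\frac1{4\pi a}\int\max\{0,\,1-h(i\nu)\}\,d\nu .
\end{equation}
The spectrum of the optimally channeled photon is thus the positive part of a band-limited function. The mirror transmits where $h<1$. By Eq.~(\ref{T}), it reflects totally where $h\ge1$.

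Bands of total reflection always occur. Suppose that $h\le1$ on the whole axis. Then $h/S=\bar S$ there, and Eq.~(\ref{cond}) puts the square-integrable function $e^{-s\tau}(\bar S-1)$ in $H^2$. By the Paley--Wiener theorem, $C_*(t)=0$ for $t>\tau$. This contradicts the continuity of $C_*$ at $t=\tau$. A flat mirror with $R<1$ has no such band, and one with $R=1$ has $\eta=0$. Hence \emph{no flat mirror is optimal at any length}.

For long cavities we can construct a nearly optimal mirror directly. The interval $0\le t\le\tau$ alone contributes $(a/\Gamma)(1-\delta^2)$ to the loss. For $t>\tau$, choose
\[
C(t)=\delta\,e^{-M(t-\tau)},\qquad M=\Gamma+b/\delta .
\]
Then $S-S_0=2ab\,e^{-s\tau}/[(s+\Gamma)(s+M)]$. On the axis,
\begin{equation}
|S-S_0|\le\frac{2ab}{\nu^2+\Gamma^2}=\frac{1-|S_0|^2}2\le1-|S_0| .\label{slater}
\end{equation}
This amplitude is therefore admissible, and Eq.~(\ref{inv}) gives its mirror. Its loss for $t>\tau$ is $a\delta^2/M$. We obtain, for every $\tau$,
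\begin{equation}
0\le\frac b\Gamma+\frac a\Gamma\,\delta^2-\eta_{\max}\le\frac{a\,\delta^3}{b+\Gamma\delta}.\label{longbound}
\end{equation}
This proves Eq.~(\ref{long}). The gain over the bare fiber is asymptotically twice the flat-mirror gain (\ref{flatlong}).

\section{SINGLE-MODE SOLUTION AND ITS ACCURACY}
\label{sec:single}

We now solve the problem for one cavity mode, and then bound the difference from the full problem.

An atom coupled with strength $g$ to one resonant mode has $1/\hat C=s+a+g^2/[s+Y(s)]$. Here $Y$ describes the passive load on the mode, with ${\rm Re}\,Y\ge0$ and $Y=o(s)$. All such systems lie in the class $\mathcal L(a,g)$ of Schur functions $S=1-2a\hat C$ with
\begin{equation}
\hat C=\frac1s-\frac a{s^2}+\frac{a^2-g^2}{s^3}+o(s^{-3}).\label{class}
\end{equation}
An equivalent condition is $-\ln S=2a/s-2a(g^2-a^2/3)/s^3+o(s^{-3})$. The relation $\eta=\int T\,d\nu/4\pi a$ holds in this class by the argument of Sec.~\ref{sec:basic}. By scaling, the least loss in the class depends only on $y=g/a$. We call it $\varepsilon_1(y)$.

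Let $\mu$ be a finite, even, positive measure with finite second moment, and let $X\ge0$. The formula
\begin{equation}
-\ln S=\int\frac{d\mu(\nu)}{s-i\nu}+\ln\frac{s+X}{s-X}\label{form}
\end{equation}
defines a Schur function. Expansion at infinity shows that it belongs to $\mathcal L(a,g)$ with
\begin{equation}
2a=\int d\mu+2X,\qquad2ag^2=\int\nu^2d\mu+\frac23(a^3-X^3).\label{mom}
\end{equation}

Take $W>0$ and $0<\theta<\pi$, and put $x=W\cot\theta$ and $\psi=1-\theta\cot\theta$. Define $S_\theta$ by Eq.~(\ref{form}) with
\begin{equation}
X=\max\{0,-x\},\qquad d\mu=\frac1{2\pi}\ln\frac{W^2+x^2}{\nu^2+x^2}\,d\nu\quad(|\nu|<W),\label{mu}
\end{equation}
and $\mu=0$ elsewhere. Its spectrum is the parabola $T=(W^2-\nu^2)/(W^2+x^2)$ for $|\nu|<W$, and vanishes outside this band. For either sign of $x$, integration by parts gives
\[
\int d\mu+2X=\frac{2W\psi}\pi,\qquad\int\nu^2d\mu-\frac23X^3=\frac{2W^3}{3\pi}\Big(\frac13-\psi\cot^2\theta\Big).
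\]
Hence $W=\pi a/\psi$, and the parameters and efficiency of $S_\theta$ are
\begin{equation}
\frac{g^2}{a^2}=\frac13+\frac{\pi^2}{3\psi^3}\Big(\frac13-\psi\cot^2\theta\Big),\qquad1-\varepsilon_1=\frac{\sin^2\theta}{3(1-\theta\cot\theta)}.\label{closed}
\end{equation}

Appendix~\ref{app:A} shows that $S_\theta$ is the unique optimum in $\mathcal L(a,g)$, which justifies writing $\varepsilon_1$ in Eq.~(\ref{closed}). The first expression is continuous in $\theta$. It tends to infinity as $\theta\to0$ and to zero as $\theta\to\pi$. Every $y>0$ therefore corresponds to a value of $\theta$, and to only one because the optimum is unique. For small $\theta$ we have $y^2\simeq9\pi^2/(5\theta^4)$ and $\varepsilon_1\simeq2\theta^2/5$, so
\begin{equation}
\varepsilon_1\simeq\frac{3\pi}{5\sqrt5}\,\frac{2a}g\qquad(g\gg a).\label{strong}
\end{equation}

We need two monotonicity properties. Multiplying $C$ by $\cos\xi t$ averages two frequency-shifted Schur functions. It maps $\mathcal L(a,g)$ into $\mathcal L(a,\sqrt{g^2+\xi^2})$. Multiplying $C$ by $e^{-\xi t}$ with $\xi>0$ maps $\mathcal L(a,g)$ into $\mathcal L(a+\xi,g)$, because ${\rm Re}\,F\ge{\rm Re}\,s$. Neither operation increases $\int|C|^2dt$. Thus $\varepsilon_1(y)$ is nonincreasing and $y\varepsilon_1(y)$ is nondecreasing:
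\begin{equation}
\varepsilon_1(y)/k\le\varepsilon_1(ky)\le\varepsilon_1(y)\qquad(k\ge1).\label{mono}
\end{equation}

We return to the full problem, with $g=\sqrt{2b/\tau}$ and $\chi=\sinh(a\tau)/(a\tau)$. Appendices~\ref{app:B} and \ref{app:C} prove our main quantitative result,
\begin{equation}
\frac{(1-\chi b\tau/3)^{5/2}}{\sqrt\chi}\;\le\;\frac{1-\eta_{\max}}{\varepsilon_1(g/a)}\;\le\;\frac1{\sqrt{1-(a+2b)\tau}}.\label{main}
\end{equation}
\emph{The left inequality holds for $\chi b\tau<3$ and the right one for $\gamma\tau\le1/2$.}

For $\Gamma\tau\le1$ we have $\chi\le1+0.18\,a\tau$, and the left side is at least $1-\Gamma\tau$. Consequently, for $\gamma\tau\le1/2$ and any ratio of the two emission rates,
\begin{equation}
(1-\gamma\tau/2)\,\varepsilon_1\le1-\eta_{\max}\le\varepsilon_1/\sqrt{1-\gamma\tau}.
\end{equation}
Together with Eq.~(\ref{strong}), this proves Eq.~(\ref{short}). Comparison with Eq.~(\ref{flatshort}) shows that, at a given small loss, the optimal mirror allows a cavity longer by the factor $125/(9\pi^2)\cong1.41$.

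Next we compare with two-mode devices in the single-mode description, for $a/g\to0$. The loss is then $2a/g$ times the number $I=g\int_0^\infty|C|^2dt$, evaluated at $a=0$. One mode with $\kappa=g$ has $I=1$.

The birefringent cavity of Ref.~\cite{Barrett} has $Y=\kappa+\xi^2/(s+\kappa)$. With $k=\kappa/g$ and $p=(\kappa^2+\xi^2)/g^2$, the residue theorem gives
\[
I=\frac{2p^2-p+1+4k^2}{2k(2p+1)}\ge\sqrt{7/8}\cong0.935 .
\]
Equality holds at $p=5/6$ and $k^2=7/18$.

A mirror that reflects totally except for one Lorentzian transmission window has $Y=\xi^2/(s+\kappa)$. With $j=\xi^2/g^2$ we get $I=(1-j+j^2+k^2)/(2kj)$. This equals $\sqrt3/2\cong0.866$ at $j=2$ and $k=\sqrt3$. One narrow window thus already outperforms the birefringent cavity and comes within 3\% of the limit $0.843$.

Finally, we insert the rounded parameters of Ref.~\cite{LKH} for an atom on the surface of a fiber of radius 200 nm. In terms of the free-space rate $\gamma_0$, they are $\gamma_{\rm gyd}=0.48\gamma_0$, $\gamma_{\rm rad}=1.25\gamma_0$, and $\gamma_0\tau=0.015$ for $L=10$ cm. The condition $\gamma\tau\le1/2$ then holds up to $L\cong1.9$ m. Table~\ref{tab} lists values of the closed formulas.

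\begin{table}[h]
\caption{Channeling efficiency. The flat-mirror columns follow from Eq.~(\ref{flat2}), and the last column from Eqs.~(\ref{closed}) and (\ref{main}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$L$&$g/a$&flat, $R^2=0.9$&best flat&$\eta_{\max}$\\ \hline
1 mm&90.5&0.934&0.978&0.9816\\
1 cm&28.6&0.919&0.934&0.9434--0.9436\\
10 cm&9.05&0.795&0.811&0.834--0.837
\end{tabular}
\end{ruledtabular}
\end{table}

An efficiency of 94\% can be reached up to $L\cong0.8$ cm with flat mirrors, and up to $L\cong1.1$ cm with optimal ones. Extra delay can always be included in $r$, so $\eta_{\max}$ cannot increase with $L$. No passive mirror can therefore deliver 94\% in the cavities of 10 cm to 1 m for which Ref.~\cite{LKH} found strong coupling.

\section{Summary}
\label{sec:sum}

We have determined the best channeling of emission from an excited two-level atom into a nanofiber over all passive mirrors at a given distance. For every cavity length the optimal response is unique, is identified by Eq.~(\ref{cond}), and outperforms every flat mirror. Equations~(\ref{closed}) and (\ref{main}) give the least loss up to a relative error of order $\gamma\tau$. Equation~(\ref{longbound}) gives the efficiency of long cavities up to an error of order $e^{-3\gamma\tau/2}$.

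For $\gamma\tau$ of order unity we have the exact characterization and two-sided bounds, but no elementary formula. Absorption in the guided path leaves our upper bounds on the efficiency valid, although they need not then be attainable. The bounds do not apply to driven three-level atoms, to time-dependent mirrors, or to structures that change $\gamma_{\rm rad}$.

\appendix

\section{Optimality conditions}
\label{app:A}

\emph{A comparison inequality.} Let $S$ and $S'$ be Schur functions with integrable spectra $T$ and $T'$. Let $\Psi$ be analytic in the half plane, with boundary values
\begin{equation}
\Psi=(1+\lambda)\bar S,\qquad\lambda\ge0,\qquad\lambda=0\ \text{where}\ |S|<1 .\label{psi}
\end{equation}
Suppose that $w=\Psi(S-S')$ satisfies $w/(1+s)^4\in H^1$ and $w=o(1/s)$ at infinity. We claim that
\begin{equation}
\int(T-T')\,d\nu\ge\int|S-S'|^2d\nu.\label{cmp}
\end{equation}

On the axis,
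\begin{equation}
2\,{\rm Re}\,w=|S-S'|^2+T'-T+2\lambda(1-{\rm Re}\,\bar SS'),\label{point}
\end{equation}
and the last term is nonnegative. For $p>0$, Cauchy's formula gives
\[
\int\frac{p^4\,w(i\nu)}{(p^2+\nu^2)^2}\,d\nu=\frac\pi2\big[p\,w(p)-p^2w'(p)\big].
\]
The right side tends to zero as $p\to\infty$, by the assumed decay and Cauchy's estimate for $w'$. The weight on the left increases to 1, and $2\,{\rm Re}\,w\ge-T$. Monotone convergence gives $\int{\rm Re}\,w\,d\nu=0$. Integrating Eq.~(\ref{point}) proves Eq.~(\ref{cmp}).

\emph{The single-mode optimum.} Write $S_\theta=(s+x)/U(s)$. By Eqs.~(\ref{form}) and (\ref{mu}), $U$ is an outer function with $|U(i\nu)|^2=\max\{\nu^2,W^2\}+x^2$. Thus $U/(1+s)$ is bounded. Put $h=(x^2-s^2)/(W^2+x^2)$ and
\[
\Psi=\frac h{S_\theta}=\frac{(x-s)\,U(s)}{W^2+x^2}.
\]
This function is analytic and bounded by a constant times $|1+s|^2$. It obeys Eq.~(\ref{psi}) with $1+\lambda=\max\{1,h\}$. For any $S'\in\mathcal L(a,g)$ we have $S_\theta-S'=o(s^{-3})$. Equation~(\ref{cmp}) applies and shows that $S_\theta$ is the unique optimum.

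\emph{Sufficiency of Eq.~(\ref{cond}).} The function $\Psi=h/S$ obeys Eq.~(\ref{psi}), again with $1+\lambda=\max\{1,h\}$. Functions in $H^1$ are $o(1/s)$ at infinity, so $e^{-s\tau}\Psi=o(s)$. For any admissible $S'$, the function $e^{s\tau}(S-S')$ is bounded, and it is $O(s^{-2})$ by Eq.~(\ref{diff}). Hence Eq.~(\ref{cmp}) applies and $S$ is optimal.

\emph{Necessity of Eq.~(\ref{cond}).} We work in $L^2(d\nu)$. Let $\mathcal K$ be the set of measurable functions $S$ with $|S|\le1$ and $S-1\in L^2$. Let $\Pi$ be the orthogonal projection onto the complement of $e^{-s\tau}H^2$. The admissible functions are the elements of $\mathcal K$ with $\Pi(S-S_0)=0$. Let $S_n$ minimize
\[
\|S-1\|^2+n\|\Pi(S-S_0)\|^2
\]
over $\mathcal K$. The minimum is at most $\|S_*-1\|^2$. Every weak limit point of $S_n-1$ therefore corresponds to an optimal admissible function, which must be $S_*$. The norms converge as well, so $S_n-S_*\to0$ in $L^2$. We pass to a subsequence that converges almost everywhere.

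Put $\Phi_n=-n\Pi(S_n-S_0)$. The variational inequality for $S_n$ says that $S_n$ is the pointwise projection of $1+\Phi_n$ onto the closed unit disk. Thus $1+\Phi_n=(1+\lambda_n)S_n$, where $\lambda_n\ge0$ vanishes when $|S_n|<1$. Since ${\rm Re}\,\langle\Phi_n,S_n-S_0\rangle\le0$, we obtain
\[
\int\lambda_n(1-|S_0|)\,d\nu\le\|S_n-1\|\,\|S_n-S_0\| .
\]
By Eq.~(\ref{slater}), the $\lambda_n$ are bounded in $L^1[d\nu/(1+\nu^2)]$.

The definition of $\Pi$ gives $e^{-s\tau}\bar\Phi_n\in H^2$. Hence, with $\Psi_n=1+\bar\Phi_n=(1+\lambda_n)\bar S_n$, the functions $e^{-s\tau}\Psi_n/(1+s)^2$ are bounded in $H^1$.

Koml\'os's theorem states that a sequence bounded in $L^1$ has a subsequence whose arithmetic means converge almost everywhere \cite{Komlos}. Let $\lambda$ be the limit obtained from the $\lambda_n$. It vanishes where $|S_*|<1$, because $\lambda_n$ eventually vanishes there. The means of $\Psi_n$ converge almost everywhere to $\Psi=(1+\lambda)\bar S_*$.

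An almost-everywhere limit of a bounded sequence in $H^1$ belongs to $H^1$. Indeed, after mapping to the disk the convergence holds in $H^{1/2}$, and $H^{1/2}\cap L^1=H^1$. Thus $e^{-s\tau}\Psi/(1+s)^2\in H^1$.

Now put $h=\Psi S_*$. On the axis $h=(1+\lambda)|S_*|^2$, so $h\ge0$ and $\min\{1,h\}=|S_*|^2$. Being real on the axis and locally of class $H^1$, $h$ extends by reflection to an entire function. It is of bounded type, with mean type at most $\tau$, in both half planes. By Krein's theorem on such functions, it has exponential type at most $\tau$ \cite{Hardy}. This proves Eq.~(\ref{cond}).

\section{Lower bound on the loss}
\label{app:B}

We derive a sum rule for $S=S_*$ and use it to build a single-mode system with almost the same loss.

Let $\alpha_j+i\beta_j$ be the zeros of $S$ in the half plane. At a zero $F=a$, so $\alpha_j\le a$. Put $u=-\ln|S(i\nu)|^2$ and $X=\sum_j\alpha_j$. Let $\mu$ be the sum of $u\,d\nu/2\pi$ and the singular measure in the canonical factorization of $S$. It is even because $C_*$ is real.

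On the positive real axis, each factor contributes a nonnegative term to $-\ln|S|$, and $-s\ln S\to2a$. It follows that there is no factor $e^{-cs}$ with $c>0$, that $\mu$ and $X$ are finite, and that
\[
-\ln S=\int\frac{d\mu}{s-i\nu}+\sum_j\int_{-\alpha_j}^{\alpha_j}\frac{d\xi}{s-\xi-i\beta_j}\quad({\rm Re}\,s>a),\qquad\int d\mu+2X=2a .
\]

By Eq.~(\ref{diff}), $\ln S-\ln S_0=O(e^{-s\tau})$. The inverse Laplace transforms of the two logarithms therefore agree on $[0,\tau]$. Their real parts give the sum rule
\begin{equation}
\int\cos\nu t\,d\mu+\sum_j2\cos(\beta_jt)\,\frac{\sinh\alpha_jt}t=2e^{-bt}\,\frac{\sinh at}t\qquad(0<t\le\tau).
\end{equation}
We subtract this from $\int d\mu+2X=2a$ and use $\sum_j\sinh\alpha_jt\le\sinh Xt$. With $E(\xi)=2\sinh(\xi t)/t-2\xi$, the result is
\begin{eqnarray}
\int(1-\cos\nu t)\,d\mu&\le&2(1-e^{-bt})\,\frac{\sinh at}t-[E(a)-E(X)]\nonumber\\
&\le&2ab\chi t-\frac13(a^3-X^3)\,t^2 .\label{key}
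\end{eqnarray}
The last step uses $X\le a$ and the power series of $E$.

Introduce the window
\[
\sigma(\nu)=\frac{2(1-\cos\nu\tau)}{\nu^2\tau^2}=\frac2\tau\int_0^\tau\Big(1-\frac t\tau\Big)\cos\nu t\,dt,\qquad0\le\sigma\le1 .
\]
Define $S'$ by Eq.~(\ref{form}) with the measure $\sigma\,d\mu$ and the same $X$. It belongs to a class $\mathcal L(a',g')$, with parameters given by Eq.~(\ref{mom}). Averaging Eq.~(\ref{key}) with the triangular weight gives
\[
0\le2a-2a'=\int(1-\sigma)\,d\mu\le\frac23ab\chi\tau .
\]
Thus $f=a'/a$ satisfies $1-\chi b\tau/3\le f\le1$. At $t=\tau$, Eq.~(\ref{key}) gives $\int\nu^2\sigma\,d\mu\le2ag^2\chi-\frac23(a^3-X^3)$. By Eq.~(\ref{mom}), $a'g'^2\le ag^2\chi$. Hence
\[
g'/a'\le(g/a)\sqrt{\chi/f^3}.
\]

The spectra obey $T=1-e^{-u}\le1-e^{-\sigma u}+(1-\sigma)u=T'+(1-\sigma)u$. We integrate with $d\nu/2\pi$ and denote the loss of $S'$ by $\varepsilon'$. This gives
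\[
2a\,\eta_{\max}\le2a'(1-\varepsilon')+2a-2a'.
\]
Using Eq.~(\ref{mono}), we conclude that
\[
1-\eta_{\max}\ge f\varepsilon'\ge f\,\varepsilon_1(g'/a')\ge f^{5/2}\chi^{-1/2}\,\varepsilon_1(g/a).
\]
This is the left inequality in Eq.~(\ref{main}).

\section{Construction of a nearly optimal mirror}
\label{app:C}

Assume $\gamma\tau\le1/2$ and put $g_1^2=g^2[1-(a+2b)\tau]$. Let $C_1$ and $S_1$ be the optimum in $\mathcal L(a,g_1)$, with parameters $W$, $X$, and $\mu$. We multiply $C_1$ by a characteristic function so that the product is admissible.

\emph{The bandwidth.} Since $-\ln|S_1|^2\ge T$ and $T$ is parabolic, Eq.~(\ref{mom}) gives
\[
2ag_1^2\ge\int\nu^2d\mu\ge\frac1{2\pi}\int\nu^2T\,d\nu=\frac{W^2}5\,2a\,[1-\varepsilon_1(g_1/a)] .
\]
The choice $Y=g_1$ has efficiency $g_1^2/(g_1+a)^2$, so $W^2\le5(g_1+a)^2$. We have $g_1^2\tau^2\le2b\tau(1-2b\tau)\le1/4$ and $a\tau\le1/4$. Hence $W^2\tau^2\le45/16$.

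\emph{The memory kernel.} For $\nu>W$ we have $|S_1|=1$, with phase
\[
\int\frac{\nu\,d\mu(\xi)}{\nu^2-\xi^2}+2\arctan\frac X\nu .
\]
The density of $\mu$ is at most $\pi^{-1}\ln(W/|\xi|)$. The first term is therefore positive and at most $(2/\pi)\int_0^1\ln(1/v)\,dv/(1-v^2)=\pi/4$. The phase lies in $(0,5\pi/4)$, so $S_1\ne1$.

It follows that $F_1=a(1+S_1)/(1-S_1)$ is analytic and purely imaginary on the axis for $|\nu|>W$. The Herglotz measure of $F_1-s$ is then even and supported in $[-W,W]$, and by Eq.~(\ref{class}) it has mass $g_1^2$. In the time domain,
\begin{equation}
\dot C_1=-aC_1-g_1^2\int_0^tK(t-t')\,C_1(t')\,dt',
\end{equation}
where $K(t)$ is an average of $\cos\xi t$ over $|\xi|\le W$. Thus $K(0)=1$. Because $W\tau<\pi$, we also have $-W^2t\le\dot K(t)\le0$ on $[0,\tau]$.

\emph{A curvature bound.} Write $C_1=e^{-at-Q(t)}$, with $Q(0)=\dot Q(0)=0$. Differentiation gives
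\begin{equation}
\ddot Q=g_1^2\Big[1+\int_0^t\dot K(t-t')\,\frac{C_1(t')}{C_1(t)}\,dt'\Big]+(a+\dot Q)\dot Q .\label{Q}
\end{equation}
We claim that $|\ddot Q|\le g^2$ on $[0,\tau]$. The bound holds strictly at $t=0$. Suppose that it holds up to a time $t<\tau$. Then $|\dot Q|\le g^2t\le2b$, the amplitude $C_1$ stays positive, and $C_1(t')/C_1(t)\le e^{\Gamma\tau}\le e^{1/4}$. Equation~(\ref{Q}) yields
\[
\ddot Q\le g_1^2+(a+2b)g^2t<g^2
\]
and
\[
\ddot Q\ge g_1^2\Big(1-\frac{45}{32}e^{1/4}\Big)-g^2a\tau\ge-0.81\,g_1^2-g^2a\tau>-g^2 .
\]
Both bounds are strict, so the claim extends to $t=\tau$ by continuity.

\emph{The multiplier.} Put $D(t)=b|t|-Q(|t|)$ for $|t|\le\tau$. Its second derivative is $2b$ times the Dirac function, minus $\ddot Q(|t|)$. For any smooth $\phi$ vanishing at $0$ and $\tau$,
\[
\int_0^\tau\!\!\int_0^\tau D(t-t')\,\dot\phi(t)\,\overline{\dot\phi(t')}\,dt\,dt'\le(-2b+g^2\tau)\int_0^\tau|\phi|^2dt=0 .
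\]
Thus $D(t-t')$ is conditionally negative definite on $[0,\tau]$. By Schoenberg's theorem, $e^{-D(t-t')}$ is positive definite there \cite{Schoenberg}.

Krein's extension theorem states that a continuous positive definite function on an interval is the restriction of the Fourier transform of a positive measure \cite{Krein}. Since $D(0)=0$, there is a probability measure $m$ such that $P(t)=\int e^{i\xi t}dm(\xi)$ equals $e^{-D(t)}$ for $|t|\le\tau$.

The product $C=C_1P$ equals $e^{-\Gamma t}$ on $[0,\tau]$. Its function $S(s)=\int S_1(s-i\xi)\,dm(\xi)$ is a Schur function. Hence $C$ is admissible, and Eq.~(\ref{inv}) gives its mirror. Since $|P|\le1$, Eq.~(\ref{mono}) gives
\[
1-\eta_{\max}\le\varepsilon_1(g_1/a)\le(g/g_1)\,\varepsilon_1(g/a).
\]
This is the right inequality in Eq.~(\ref{main}).

\end{document}
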